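\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\To}{\Rightarrow}
\newcommand{\noi}{\noindent}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{Inventory-pipeline dynamics and the exact asymptotics\\ of the optimal cost under order crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

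\begin{abstract}
We consider the single-item inventory model with backlogging, Poisson demand of rate $r$ and IID lead times, so that orders may overtake one another. For exponential lead times, Stolyar and Wang showed that the long-run average cost can be made $o(\sqrt r)$, leaving its true size undetermined. We find the optimal cost to first order. For a class of lead time laws with $F(t)\sim At^a/\Gamma(a+1)$ at zero, which includes the exponential and Erlang laws, it is asymptotic to $\kappa_a(r^a/A)^{1/(2a+1)}$. Here $\kappa_a\in(0,\infty)$ is the value of a Brownian control problem, and the lead time law enters only through $a$ and $A$. In the exponential case the order is $r^{1/3}$. We show that the generalized base stock policy attains this order when its gain is proportional to $r^{1/3}$, and we compute its limiting inventory distribution. Both results come from a scaling under which the inventory and the population of outstanding orders move on a common time scale and stay coupled in the limit.
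\end{abstract}

\section{Introduction}

Replenishment under random lead times is one of the oldest problems in inventory theory. When the lead time is constant, it is optimal to hold the inventory position at a fixed level \cite{KS}. When lead times are IID, orders cross, this rule is in general no longer optimal, and no optimal policy is known. Much of the literature evaluates or tunes rules based on the inventory position; see \cite{Disney,RBT,Zalkind}. The same model describes service systems in which agents are invited on demand and respond after random delays \cite{PS}.

Let $r$ be the demand rate and $J^*(r)$ the least achievable long-run average cost of holding and backlog. The best constant base stock policy has cost of order $\sqrt r$. Stolyar and Wang \cite{SW} discovered that crossover can be turned to advantage: for exponential lead times, their {\it generalized base stock} (GBS) policy gives $J^*(r)=o(\sqrt r)$. Their proof lets $r\to\infty$ at a fixed value of the gain of the policy and then takes a diagonal sequence. It therefore does not say how large $J^*(r)$ is, or how the gain should grow with $r$. These are the two questions answered here.

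Our convergence argument for GBS follows the work of Atar, Karmakar and Lipshutz \cite{AKL} on many-server queues with vacations, and our scaling resembles theirs. They look for scalings under which the queue and the population of absent servers fluctuate equally fast, so that neither is averaged out. In their near-Halfin-Whitt regime the limit is a reflected diffusion whose drift is affine in the absent population, while that population is fed by the boundary term of the diffusion. In the inventory model the part of the absent servers is played by the {\it pipeline} of outstanding orders. Over a short time $\tau$, noise moves the inventory by about $\sqrt{r\tau}$. Orders cannot be cancelled, so the strongest downward action is to stop ordering. If $F$ is the lead time distribution function, this removes about $r\tau F(\tau)$ deliveries. The two populations are thus coupled on the time scale at which
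\begin{equation}\label{match}
r\tau F(\tau)\approx\sqrt{r\tau}.
\end{equation}

Our first contribution concerns GBS with exponential lead times, where \eqref{match} gives $\tau=r^{-1/3}$. For a gain $\al r^{1/3}$ we obtain a coupled system of the type found in \cite{AKL}, with cumulative orders as the boundary term. Up to a linear change of variables it is the process studied by Banerjee, Burdzy and Duarte \cite{BBD}. It follows that the stationary inventory, centered and divided by $r^{1/3}$, converges to the sum of an exponential variable of mean $\al$ and an independent normal variable of variance $1/\al$ (Theorem \ref{th1}).

Our second and main contribution concerns the optimum over all policies. If $F(t)\sim At^a/\Gamma(a+1)$ as $t\downarrow0$, in the sense of Assumption \ref{as}, then
\[
J^*(r)\sim\kappa_a\,(r^a/A)^{1/(2a+1)},
\]
where $\kappa_a\in(0,\infty)$ depends only on $a$ and the cost rates (Theorem \ref{th2}). In particular:
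\begin{itemize}
\item[(i)] For exponential lead times $J^*(r)$ is of order $r^{1/3}$, and GBS attains this order.
\item[(ii)] For every absolutely continuous, non-increasing density $f$ with finite mean, $J^*(r)\sim\kappa_1(r/f(0))^{1/3}$. Given $f(0)$, the mean and variance of the lead time play no role at first order.
\item[(iii)] For Erlang lead times with $k$ phases, $J^*(r)$ is of order $r^{k/(2k+1)}$.
\end{itemize}

The closest earlier work is \cite{SW}. To our knowledge, the bound $o(\sqrt r)$ proved there was the best available for exponential lead times, and the growth exponent was not known. In \cite[\S7.3]{SW} it is asked what happens for other laws with positive hazard rate at zero, and it is conjectured that the order $\sqrt r$ cannot be improved for Erlang laws with $k>1$. Item (ii) gives the exact answer for a large class of the former, and by (iii) the conjecture is false. Other policies for crossing orders are proposed in \cite{STW} and in the recent preprint \cite{Wang}; we have not had access to the full texts of these two papers. Beyond \cite{AKL} and \cite{BBD}, we use three familiar ideas: the comparison of a discrete model with a Brownian control problem \cite{Harrison}, the cancellation of noise by inverting a minimum phase transfer function \cite{Astrom}, and the use of a hierarchy of saturated feedback terms to respect a bound on the control \cite{Teel}.

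The paper proceeds as follows. The model and the result on GBS are presented in \S\ref{sec2}, and that result is proved in \S\ref{sec3}. The optimal cost is treated in \S\ref{sec4}. The appendix contains quoted results and an elementary lemma on convolution kernels.

\subsection*{Notation}

Functions on $\R_+=[0,\infty)$ are extended by zero to $\R$, and $*$ is convolution on $\R$. We write $\|g\|_p$ for the $L^p$ norm, $\calL g$ for the Laplace transform, and $\iota(t)=t^+$. For $h>0$ let $g_h(t)=h^{-1}g(t/h)$, so that $\calL g_h(s)=\calL g(hs)$. Let $[y]_b=(-b)\vee(y\wedge b)$. A {\it test density} is a probability density in $C_c^\infty(0,\infty)$. We fix one, $\chi$, supported in $(0,1)$.

The letter $B$ denotes a driftless Brownian motion with $B(0)=0$ and variance $2$ per unit time. In \S\ref{sec4} it is two-sided, and $B[g](t)=\int_{-\infty}^tg(t-u)\,dB(u)$ for $g\in L^2(\R_+)$. As in \cite{AKL}, a {\it boundary term} for a process $Y\ge0$ is a non-decreasing process $L$ with $L(0)=0$ and $\int Y\,dL=0$. Convergence in law is denoted by $\To$. Constants $C$ may change from line to line and do not depend on $r$.

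\section{The inventory model}\label{sec2}

\subsection{Demand, orders and cost}

Demand is a Poisson process $D$ of rate $r$. The lead times $\xi_1,\xi_2,\dots$ are IID, with distribution function $F$, density $f$ and finite mean. A further variable $\zeta$ is available for randomization, and $D$, $(\xi_i)$ and $\zeta$ are independent. The $i$th unit is ordered at time $t_i$ and delivered at time $t_i+\xi_i$, where $0\le t_1\le t_2\le\cdots\le\infty$ and $t_i\to\infty$. Set
\[
O(t)=\#\{i:t_i\le t\},\qquad \Delta(t)=\#\{i:t_i+\xi_i\le t\}.
\]
The net inventory is $I=\Delta-D$ and the pipeline is $Z=O-\Delta$.

Let $\calF_t$ be generated by $\zeta$ and by the demand, order and delivery epochs in $[0,t]$, together with their labels. Let $\calG_i=\sigma(\zeta,D,\xi_1,\dots,\xi_i)$. We call $(t_i)$ a {\it policy} if the following hold.
\begin{itemize}
\item[(P1)] $t_i$ is $\calG_{i-1}$-measurable.
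\item[(P2)] Given $\calF_t$, the process $D(t+\cdot)-D(t)$ and the lead times of the outstanding orders are mutually independent. The former is Poisson of rate $r$, and the lead time of an order of age $y$ has the law of $\xi_1$ given $\xi_1>y$.
\end{itemize}
Every rule that computes its orders from the observed history is a policy. Indeed, $\xi_i,\xi_{i+1},\dots$ have no effect up to time $t_i$. Moreover, the history up to $t$ does not change if we alter future demand, or replace an outstanding lead time by another value exceeding the age of the order.

Fix $c_+,c_->0$ and let $c(x)=c_+x^++c_-x^-$. The cost of a policy is
\[
J=\limsup_{T\to\infty}\frac1T\int_0^TE\,c(I(t))\,dt,
\]
and $J^*(r)$ is the infimum of $J$ over all policies.

\subsection{Generalized base stock dynamics}

In the rest of this section and in \S\ref{sec3}, lead times are exponential. We choose the time unit so that their mean is $1$. The GBS policy has an integer gain $\gamma\ge1$ and a center $x_*\in\R$. With $K=\lceil r+\gamma x_*\rceil$, it always orders just enough to maintain
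\[
Z+\gamma I\ge K.
\]
This is the version without upper truncation described in \cite[\S3.2]{SW}. Let $\tau=r^{-1/3}$ and assume that, as $r\to\infty$,
\begin{equation}\label{gain}
\al_r:=\tau\gamma\to\al\in(0,\infty),\qquad \tau x_*\to x\in\R.
\end{equation}
The scaled inventory, pipeline and excess over the target are
\[
X^r(t)=\tau I(\tau t),\qquad V^r(t)=\tau^2(Z(\tau t)-r),\qquad Y^r(t)=\tau^2(Z(\tau t)+\gamma I(\tau t)-K).
\]
The pair $(Y^r,V^r)$ is a Markov chain on a countable subset of $\R_+\times\R$, and
\begin{equation}\label{XYV}
X^r=x_r+(Y^r-V^r)/\al_r,\qquad x_r:=\tau(K-r)/\gamma\to x.
\end{equation}

\subsection{Statement of the first main result}

\begin{theorem}\label{th1}
Assume \eqref{gain}. For all large $r$ the chain $(Y^r,V^r)$ has a unique stationary law, and the following hold as $r\to\infty$.
\begin{itemize}
\item[(i)] In stationarity, $(X^r,Y^r,V^r)\To(X,Y,V)$ in the Skorokhod topology. Here $X=x+(Y-V)/\al$, and $(Y,V)$ is the stationary solution of
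\begin{equation}\label{sde}
\begin{cases}
\displaystyle Y(t)=Y(0)+\int_0^t[\al V(u)-1]\,du+\al B(t)+L(t),\\[2mm]
V(t)=V(0)-t+L(t),
\end{cases}
\end{equation}
with $L$ a boundary term for $Y\ge0$ and $B$ independent of $(Y(0),V(0))$.
\item[(ii)] $X(0)$ has the law of $x+\al\mathcal E+\al^{-1/2}\mathcal N$, where $\mathcal E$ is standard exponential, $\mathcal N$ is standard normal, and the two are independent.
\item[(iii)] The cost of GBS satisfies $r^{-1/3}J\to E\,c(x+\al\mathcal E+\al^{-1/2}\mathcal N)$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem1}\rm
The normal term matches the fixed-gain limit of \cite[Theorem 1]{SW}. The exponential term, which is invisible at fixed gain, is the price of being unable to cancel orders. The limiting variance $\al^2+\al^{-1}$ is smallest at $\al=2^{-1/3}$. This confirms, on the present scale, the trade-off in the gain conjectured in \cite[\S3.4]{SW}.
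\end{remark}

\section{Proof of the first main result}\label{sec3}

\subsection{Identities and a preparatory lemma}

From the state $(y,v)$ the chain makes the transitions
\begin{align*}
\text{delivery:}\quad&(y,v)\to(y+\tau\al_r-\tau^2,\ v-\tau^2)&&\text{at rate }\tau^{-2}(1+\tau v),\\
\text{demand:}\quad&(y,v)\to(y-\tau\al_r+l,\ v+l)&&\text{at rate }\tau^{-2},
\end{align*}
where $l=(\tau\al_r-y)^+$ is the scaled order size. Let $L^r(t)$ be the sum of these sizes over $(0,t]$. Immediately after an order $Y^r=0$, so $L^r$ is a boundary term for $Y^r$. Compensating the jumps gives
\begin{equation}\label{pre}
\begin{cases}
\displaystyle Y^r(t)=Y^r(0)+\int_0^t[(\al_r-\tau)V^r(u)-1]\,du+M^r_1(t)+L^r(t),\\[2mm]
\displaystyle V^r(t)=V^r(0)-\int_0^t[1+\tau V^r(u)]\,du+M^r_2(t)+L^r(t).
\end{cases}
\end{equation}
The local martingales $M^r_1$, $M^r_2$ have jumps of size at most $C\tau$, and
\begin{equation}\label{qv}
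\langle M^r_1\rangle(t)=\int_0^t[(\al_r-\tau)^2(1+\tau V^r)+\al_r^2]\,du,\qquad
\langle M^r_2\rangle(t)=\tau^2\int_0^t(1+\tau V^r)\,du.
\end{equation}

Unlike in \cite{AKL}, the second equation has no restoring force in the limit. Stability has to come from the coupling, and this is the content of the next lemma.

\begin{lemma}\label{lyap}
For all large $r$ the chain has a unique stationary law $\pi^r$, and $\int(y^2+v^2)\,d\pi^r\le C$. From any initial state, the time averages of $E\,c(X^r(t))$ converge to the stationary expectation.
\end{lemma}

\noi{\bf Proof.}
Take $r$ so large that $\tau$ is small and $\tau\al_r\le1$. Let $z=(y-v)/\al_r$. It increases by $\tau$ at a delivery and decreases by $\tau$ at a demand. Put
\[
H=z+\tfrac12(v+1)^2+C_0,\qquad R=e^{v-2y}.
\]
If $y\ge-1$ then $z^-\le(|v|+1)/\al_r$. Hence $C_0$ can be chosen, independently of $r$, so that $H\ge1+|z|+v^2/4$ for $y\ge-1$. Write the generator as $\calQ=\calQ_0+\calQ_1$, where $\calQ_0$ is obtained by setting $l=0$. Thus $\calQ_1g=0$ if $l=0$, and otherwise
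\[
\calQ_1g(y,v)=\tau^{-2}[g(0,v+l)-g(-l,v)].
\]

Under $\calQ_0$, the function $H$ changes by $-\tau$ at a demand and by $d=\tau-\tau^2(v+1)+\tau^4/2$ at a delivery. Let $m_k=\tau^{-2}[(1+\tau v)d^k+(-\tau)^k]$. Then
\[
m_1=-1+\tfrac12\tau^2-\tau v^2-\tau v(1-\tfrac12\tau^2)\le-\tfrac12(1+\tau v^2).
\]
Also $|m_k|\le C(1+\tau|v|)^{k+1}\le C(1+\tau v^2)H^{(k-1)/2}$ for $k=2,3$. Therefore
\[
\calQ_0H^3=3H^2m_1+3Hm_2+m_3\le(1+\tau v^2)\big(-\tfrac32H^2+CH^{3/2}\big)\le C-H^2,
\]
where the last step uses that $v$ is bounded when $H$ is. Next,
\[
\frac{\calQ_0R}{R}=\frac{e^{\tau^2-2\tau\al_r}+e^{2\tau\al_r}-2}{\tau^2}-v\,\frac{1-e^{\tau^2-2\tau\al_r}}{\tau}.
\]
The first fraction is bounded and the second tends to $2\al>0$. Since $0<R\le e^v$, we get $\calQ_0R\le C$.

Now let $l>0$, so that $y\le1$, $l\le1$ and $|z|\le C(1+|v|)$. Along the segment from $(-l,v)$ to $(0,v+l)$ the value of $z$ is constant, and the derivative of $H^3$ at $(u-l,v+u)$ is $3H^2(v+u+1)$. This is non-positive if $v\le-2$, and at most $C(1+|v|)^5$ otherwise. Hence, for a constant $C_1$,
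\[
\calQ_1H^3\le C_1\tau^{-2}le^v,\qquad\text{while}\qquad \calQ_1R=\tau^{-2}(e^{v+l}-e^{v+2l})\le-\tau^{-2}le^v.
\]
Altogether, $\calQ(H^3+C_1R)\le C-H^2$.

The sublevel sets of $H$ in the state space are finite. Thus the chain does not explode, and by Dynkin's formula
\begin{equation}\label{avg}
\limsup_{T\to\infty}\frac1T\int_0^TE\,H(Y^r(t),V^r(t))^2\,dt\le C
\end{equation}
from any initial state. The time-averaged laws are therefore tight, and their limit points are stationary and satisfy the stated moment bound. From any state, all outstanding units may be delivered before the next demand, after which demands occur until an order is placed. This always leads to the state with $I=\lceil K/\gamma\rceil-1$ and $Z=K-\gamma I$. So the stationary law is unique. The last assertion follows, since \eqref{avg} provides uniform integrability.
\qed

\subsection{Proof of Theorem \ref{th1}}

Start the chain from $\pi^r$. By Lemma \ref{lyap} the initial conditions are tight, and we pass to a subsequence along which they converge. Since $E|V^r(t)|\le C$, \eqref{qv} gives $\langle M^r_1\rangle(t)\to2\al^2t$ and $\langle M^r_2\rangle(t)\to0$ in $L^1$. By the martingale central limit theorem \cite[Theorem 7.1.4]{EK}, $(M^r_1,M^r_2)\To(\al B,0)$ jointly with the initial conditions, and $B$ is independent of their limit. The terms $(\al_r-\tau-\al)\int_0^\cdot V^r$ and $\tau\int_0^\cdot V^r$ vanish in the limit. Hence \eqref{pre} takes the form
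\[
(Y^r,L^r)=\mathit{\Gamma}\Big(w^r_1+\al\int_0^\cdot V^r\Big),\qquad V^r=w^r_2+L^r,
\]
where $\mathit{\Gamma}$ is the Skorokhod map and $(w^r_1,w^r_2)\To(Y(0)-\iota+\al B,\ V(0)-\iota)$. By Proposition \ref{quoted}(a), Picard iteration and Gronwall's lemma, this system has a unique solution, which is a Lipschitz function of $(w^r_1,w^r_2)$ in the uniform norm on bounded intervals. So $(Y^r,V^r)$ converges to a solution of \eqref{sde}. This solution is stationary, being a limit of stationary processes.

To identify its law, set
\[
\check Y(t)=\frac{Y(t/\al)}{\sqrt{2\al}},\qquad \check V(t)=\frac{V(t/\al)-1/\al}{\sqrt{2\al}},\qquad g=\frac1{\al\sqrt{2\al}}.
\]
Then $(\check Y,\check V)$ solves the system in Proposition \ref{quoted}(b). It follows that $Y(0)$ and $V(0)$ are independent, $Y(0)$ is exponential with mean $\al^2$, and $V(0)$ is centered normal with variance $\al$. In particular, the limit does not depend on the subsequence. Together with \eqref{XYV} this proves (i) and (ii). Part (iii) follows from (ii), Lemma \ref{lyap} and the positive homogeneity of $c$.
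\qed

\section{General lead times and the optimal cost}\label{sec4}

We now allow all policies and a wider class of lead times.

\begin{assumption}\label{as}
The transform $\calL f$ has no zeros in $\{\mathrm{Re}\,s\ge0\}$, and there are $a>\frac12$, $A>0$ and $m^0\in L^1(\R_+)$ such that
\[
(1+s)^a\calL f(s)=A\,(1+\calL m^0(s)).
\]
\end{assumption}

The second condition implies $F(t)\sim At^a/\Gamma(a+1)$ at zero. The assumption is preserved under sums of independent lead times, and it holds in the following cases.
\begin{itemize}
\item Gamma laws with shape $a>\frac12$ and rate $\mu$. Here $A=\mu^a$; use Lemma \ref{ker}(a) and Proposition \ref{quoted}(c).
\item Phase type laws whose transform has no zeros in $\{\mathrm{Re}\,s\ge0\}$. Here $a$ is the order of decay of this rational function at infinity.
\item Absolutely continuous, non-increasing densities on $\R_+$, such as the hyperexponential and Lomax (Pareto) densities. Here $a=1$ and $A=f(0)$, because $(1+s)\calL f=f(0)+\calL(f+f')$, and $s\calL f(s)=\int(1-e^{-su})|f'(u)|\,du$ has positive real part for $s\ne0$, $\mathrm{Re}\,s\ge0$.
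\end{itemize}

\subsection{Statement of the second main result}

For $\psi\in C_c^\infty(0,\infty)$ and $b>0$, let $\psi^{(b)}$ be the Riemann-Liouville derivative, that is, the function with transform $s^b\calL\psi(s)$. It is smooth and bounded, is $O(t^{-b-1})$ at infinity, and has integral zero. Moreover $(\psi_h)^{(b)}=h^{-b}(\psi^{(b)})_h$.

\begin{definition}\label{def}
A {\em stationary control} is a continuous process $X$ on $\R$, defined jointly with $B$, such that
\begin{itemize}
\item[(i)] the law of $(X(t+\cdot),B(t+\cdot)-B(t))$ does not depend on $t$, and $E|X(0)|<\infty$;
\item[(ii)] for each $t$, the increments of $B$ after $t$ are independent of the $\sigma$-field generated by $X$ and the increments of $B$ up to $t$;
\item[(iii)] for each test density $\psi$, a.s., $\ \psi^{(a+1)}*(X-B)(0)\ge-1$.
\end{itemize}
Let $\kappa_a$ be the infimum of $E\,c(X(0))$ over all stationary controls.
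\end{definition}

Condition (iii) says that the derivative of order $a+1$ of $X-B$ is at least $-1$. It is what remains of the fact that orders are non-negative. For $a=1$ it reads
\begin{equation}\label{a1}
dX=V\,dt+dB,\qquad dV=-dt+dL,\qquad L\text{ non-decreasing}.
\end{equation}
This is the coupled system \eqref{sde}, with the boundary term replaced by a free control.

\begin{theorem}\label{th2}
Under Assumption \ref{as}, $0<\kappa_a<\infty$ and
\[
\lim_{r\to\infty}\ (A/r^a)^{1/(2a+1)}\,J^*(r)=\kappa_a.
\]
The limit is attained by policies that observe only the counting processes $D$, $O$ and $\Delta$.
\end{theorem}

\begin{remark}\rm
{\bf(a)} We do not have a closed form for $\kappa_a$. For $a=1$ and $c(x)=|x|$,
\[
0.69<\tfrac32\pi^{-2/3}\le\kappa_1\le\sqrt3\,2^{-1/3}<1.38.
\]
The upper bound is the least standard deviation in Remark \ref{rem1}, and it also bounds the limiting cost of a tuned GBS policy. For the lower bound, note that the left side of Definition \ref{def}(iii) has mean zero, so the measure $dL$ in \eqref{a1} has intensity one. Thus $X(t)$ is the sum of a variable known at time $0$, of $B(t)$, and of a non-negative term of mean $t^2/2$. This gives $E|X(t)|\ge2\sqrt{t/\pi}-t^2/2$, and we take $t=\pi^{-1/3}$. Hence, for exponential lead times and this cost, GBS is asymptotically within a factor $2$ of optimal.

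\noi{\bf(b)} The theorem does not cover laws whose transform vanishes somewhere in the closed right half-plane, such as the uniform law. Nor does it cover laws that are flatter than every power at zero, such as the lognormal law.
\end{remark}

\subsection{Identities and preparatory lemmas}

In accordance with \eqref{match}, define the time and space scales
\[
\tau=(A^2r)^{-1/(2a+1)},\qquad \la=\sqrt{r\tau}=\frac1{A\tau^a}=(r^a/A)^{1/(2a+1)}.
\]
We take $r$ so large that $\tau\le1\le\la$. {\it From now on time is measured in units of $\tau$}, and we keep the symbols $D,O,\Delta,t_i,\xi_i,\calF_t$. The demand rate is then $\la^2$, and the lead times have density $f^\tau=f_{1/\tau}$ and distribution function $F^\tau=F(\tau\,\cdot)$. Define the scaled inventory and the scaled noise by
\[
\hat X=\la^{-1}(\Delta-D),\qquad N=\la^{-1}\big[(\Delta-f^\tau*O)-(D-\la^2\iota)\big].
\]
Then $J/\la$ is the upper limit of the time averages of $E\,c(\hat X)$, and
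\begin{equation}\label{basic}
\hat X=N+\la^{-1}f^\tau*O-\la\iota.
\end{equation}
By Proposition \ref{quoted}(c), there is $m\in L^1(\R_+)$ with $(1+\calL m^0)(1+\calL m)=1$. Consequently
\begin{equation}\label{inv}
\la\,\calL f^\tau(s)\,q^\tau(s)=1,\qquad\text{where}\quad q^\tau(s)=(s+\tau)^a\,(1+\calL m(s/\tau)).
\end{equation}

For bounded $g\in L^2(\R_+)$ let $N[g](t)=\int_{[0,t]}g(t-u)\,dN(u)$. Explicitly,
\begin{equation}\label{Ng}
\la N[g](t)=\sum_i\big[g(t-t_i-\xi_i)-f^\tau*g(t-t_i)\big]-\int_0^tg(t-u)\,(dD(u)-\la^2du).
\end{equation}
By (P1), the terms of the sum are martingale differences for $(\calG_i)$. Their conditional variances are at most $f^\tau*g^2(t-t_i)$. The last integral is $\calG_0$-measurable. Hence
\begin{equation}\label{var}
E\,N[g](t)^2\le\|g\|_2^2+\la^{-2}E\sum_if^\tau*g^2(t-t_i).
\end{equation}

The first lemma shows that, seen from a typical time, the noise is Brownian under every reasonable policy.

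\begin{lemma}\label{noise}
Consider policies with $J\le C\la$, along a sequence $r\to\infty$. Let $\theta$ be independent of the system and uniform on $[0,T]$, where $T=T(r)\ge r$ is sufficiently large.
\begin{itemize}
\item[(a)] For all $t\in(-\infty,T]$ and bounded $g\in L^2(\R_+)$, we have $E|\hat X(\theta+t)|\le C$ and $E\,N[g](\theta+t)^2\le6\|g\|_2^2$.
\item[(b)] For fixed $t,z\in\R$ and $h>0$,
\[
E\big[e^{iz(N(\theta+t+h)-N(\theta+t))}\,\big|\,\theta,\calF_{\theta+t}\big]\to e^{-z^2h}\quad\text{in probability}.
\]
\item[(c)] The finite dimensional laws of $N^r:=N(\theta+\cdot)-N(\theta)$ converge to those of $B$. Jointly with them, $N[g](\theta)\To B[g](0)$ for each $g$ as in (a).
\end{itemize}
\end{lemma}

\noi{\bf Proof.}
(a) Fix $r$. As $T\to\infty$, $E\Delta(T)\le T^{-1}\int_T^{2T}(\la^2t+\la E|\hat X(t)|)\,dt\le2\la^2T+o(T)$. By (P1), $E\Delta(T+y)\ge F^\tau(y)\,EO(T)$ for every $y$. So $\limsup_TEO(T)/T\le2\la^2$, and for all large $T$,
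\[
EO(2T)\le5\la^2T,\qquad \int_0^{2T}E|\hat X(t)|\,dt\le CT.
\]
The second bound gives the first claim. Integrating over $\theta$, the first bound gives
\begin{equation}\label{sum}
E\sum_ig(\theta+t-t_i)\le5\la^2\|g\|_1,\qquad t\le T,\quad 0\le g\in L^1(\R_+).
\end{equation}
With \eqref{var}, this gives the second claim.

(b) Let $\sigma=\theta+t$. We work on the event $\{\sigma\ge0\}$, whose probability tends to $1$. Put $y_i=\sigma-t_i$ and, for $y\ge0$,
\[
d(y)=F^\tau(y+h)-F^\tau(y),\qquad p(y)=d(y)/(1-F^\tau(y)),
\]
with $0/0=0$. Let $\sum'$ denote the sum over orders outstanding at time $\sigma$. Then $\la(N(\sigma+h)-N(\sigma))=\Sigma_1+\Sigma_2+\Sigma_3$, where
\begin{align*}
\Sigma_1&={\sum}'\big[1_{\{\xi_i\le y_i+h\}}-p(y_i)\big]-\big[D(\sigma+h)-D(\sigma)-\la^2h\big],\\
\Sigma_2&=\sum_{t_i\le\sigma}\big[1_{\{\xi_i>y_i\}}p(y_i)-d(y_i)\big],\\
\Sigma_3&=\sum_{\sigma<t_i\le\sigma+h}\big[1_{\{\xi_i\le y_i+h\}}-F^\tau(y_i+h)\big].
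\end{align*}
Let $R$ be the number of units ordered after $\sigma$ and delivered by $\sigma+h$. Given $\theta$, both $\Sigma_2$ and $\Sigma_3$ are sums of martingale differences for $(\calG_i)$. By \eqref{sum},
\[
E\Sigma_2^2\le E{\sum}'p(y_i)^2\le5\la^2\int_0^\infty p(y)d(y)\,dy,\qquad E\Sigma_3^2\le ER\le5\la^2hF(\tau h).
\]
Both bounds are $o(\la^2)$. For the first, write the integral as
\[
\int_0^\infty\frac{F(u+\tau h)-F(u)}{\tau}\cdot\frac{F(u+\tau h)-F(u)}{1-F(u)}\,du.
\]
The first factor converges to $hf$ in $L^1$, and the second is at most $1$ and tends to zero pointwise.

By (P2), given $(\theta,\calF_\sigma)$, the term $\Sigma_1$ is a sum of independent centered Bernoulli variables minus an independent centered Poisson variable. Its conditional variance is $\la^2h+\sum'p(y_i)-\sum'p(y_i)^2$. Counting deliveries and demands in $(\sigma,\sigma+h]$ and taking conditional expectations gives
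\[
{\sum}'p(y_i)=\la^2h+E\big[\la(\hat X(\sigma+h)-\hat X(\sigma))-R\,\big|\,\theta,\calF_\sigma\big].
\]
By (a), the last term is $o(\la^2)$ in $L^1$. So the conditional variance of $\Sigma_1/\la$ tends to $2h$ in probability. As $\la\to\infty$, (b) follows from Lindeberg's theorem.

(c) The first claim follows from (b) by successive conditioning. For the second, approximate $g$ in $L^2$ by step functions and use (a).
\qed

We now describe the controls from which good policies will be built. Fix an integer $n\ge a+2$ and define $\rho$ by
\[
1-\calL\rho(s)=\big(1-(1+s)^{-n}\big)^n.
\]
Then $\rho$ is a linear combination of Erlang densities, with $\int\rho=1$, $\rho(0)=0$ and $\calL\rho(s)=O(|s|^{-n})$ at infinity. For $S\ge1$ define $k=k^S$ by
\[
\calL k(s)=s^{-a}\,(1-\calL\rho(Ss)).
\]
When $S=1$ this equals $(1+s)^{-a}\big(\frac s{1+s}\big)^{n-a}\big(\sum_{i=0}^{n-1}(1+s)^{-i}\big)^n$. Hence, by Lemma \ref{ker}(a) and dilation,
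\begin{equation}\label{k}
k\in L^1(\R_+),\qquad \textstyle\int k=0,\qquad \|k\|_1=CS^a.
\end{equation}

Given $\delta\in(0,\frac14)$ and $S\ge1$, put
\[
\beta=1-3\delta,\qquad M=\delta S/\|\rho'\|_1.
\]
A {\it $(\delta,S)$-rule} consists of a number $x$, a test density $\psi$, lags $u_1,\dots,u_d>0$, and a Lipschitz function $G:\R^d\to[-M,M]$. For a path $w$ it defines
\begin{equation}\label{rule}
\begin{split}
G[w](t)&=G\big(w(t)-w(t-u_1),\dots,w(t)-w(t-u_d)\big),\\
\calV[w](t)&=\sup_{u\le t}\big\{\psi*G[w](u)-\beta(t-u)\big\}.
\end{split}
\end{equation}
As in \eqref{sde}, the process $\calV[w]$ falls at a constant rate and is pushed up by a boundary term whenever it meets a moving target. It is bounded by $M$, is Lipschitz in $t$ uniformly in $w$, and has slope at least $-\beta$. The supremum may be restricted to $u\ge t-2M/\beta$. So there are constants $\ell$ and $C$, depending on the rule, such that
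\begin{equation}\label{lip}
|\calV[w](t)-\calV[\tilde w](t)|\le C\int_{t-\ell}^t|w(u)-\tilde w(u)|\,du.
\end{equation}
The {\it value} of the rule is
\[
E\,c\big(x+(B-\rho_S*B+k*\calV[B])(0)\big).
\]

\begin{lemma}\label{simple}
Suppose $\kappa_a<\infty$ and let $\eps>0$. There is $\delta\in(0,\frac14)$ such that, for all large $S$, some $(\delta,S)$-rule has value at most $\kappa_a+5\eps$.
\end{lemma}

\noi{\bf Proof.}
{\it Step 1: slack and smoothing.} Take a stationary control of cost at most $\kappa_a+\eps$. Replace $(X,B)$ by $\sqrt b\,(X,B)(\cdot/b)$, where $b=\beta^{-2/(2a+1)}$. The bound $-1$ in Definition \ref{def}(iii) improves to $-\beta$, and the cost is multiplied by $\sqrt b$. Fix $\delta$ so small that the new cost is at most $\kappa_a+2\eps$. Let
\[
\tilde X=B+\chi_\eta*(X-B),\qquad U=(\chi_\eta)^{(a)}*(X-B).
\]
By Jensen's inequality and the bound $E|(B-\chi_\eta*B)(0)|\le C\sqrt\eta$, we can fix $\eta$ with $E\,c(\tilde X(0))\le\kappa_a+3\eps$.

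The primitive $g(t)=\int_0^t(\chi_\eta)^{(a)}$ is $O(t^{-a})$. It lies in $L^2$ because $a>\frac12$, and $(\chi_\eta)^{(a)}*B=B[g]$. Hence $U$ is stationary and integrable. It has an absolutely continuous version with $U'=(\chi_\eta)^{(a+1)}*(X-B)\ge-\beta$. Comparing transforms shows that $k*(\chi_\eta)^{(a)}=\chi_\eta-\rho_S*\chi_\eta$, and therefore
\begin{equation}\label{hp}
B-\rho_S*B+k*U=\tilde X-\rho_S*\tilde X.
\end{equation}

{\it Step 2: truncation.} We claim that
\begin{equation}\label{trunc}
E(|U(0)|-2h)^+=o(h^{-a})\qquad\text{as }h\to\infty.
\end{equation}
Since $U'\ge-1$, we have $\chi_h*U(0)-h\le U(0)\le\chi_h*U(h)+h$. By stationarity, the left side of \eqref{trunc} is at most $E(|\chi_h*U(0)|-h)^+$. Now
\[
\chi_h*U=(\chi_h)^{(a)}*\chi_\eta*X-(\chi_h)^{(a)}*\chi_\eta*B.
\]
The kernel here has $L^1$ norm at most $Ch^{-a}$. By Jensen's inequality, the mean excess over $h/2$ of the absolute value of the first term is at most
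\[
h^{-a}E\big(C|X(0)|-h^{a+1}/2\big)^+=o(h^{-a}).
\]
The second term is centered Gaussian with variance at most $Ch^{1-2a}$, so its mean excess over $h/2$ decays faster than any power of $h$. This proves \eqref{trunc}.

Let $V=[U]_M$. Its slope is still at least $-\beta$. As $M$ is proportional to $S$, \eqref{k} and \eqref{trunc} give $E|k*(U-V)(0)|\to0$ as $S\to\infty$.

{\it Step 3: conditioning.} Let $\bar V(t)=E[V(t)|B]$, $\bar X(t)=E[\tilde X(t)|B]$ and $x=E\tilde X(0)$. By Definition \ref{def}(i) and (ii), each of $\bar V(t)$ and $\bar X(t)$ is a fixed measurable function of the past increments $(B(t)-B(t-u))_{u\ge0}$. The increments of $B$ are ergodic and $\int\rho=1$, so the mean ergodic theorem gives $\rho_S*\bar X(0)\to x$ in $L^1$. Take conditional expectations in \eqref{hp}, and use Step 2 and $E\,c(\bar X(0))\le E\,c(\tilde X(0))$. For all large $S$ we obtain
\begin{equation}\label{four}
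E\,c\big(x+(B-\rho_S*B+k*\bar V)(0)\big)\le\kappa_a+4\eps.
\end{equation}

{\it Step 4: finite memory.} Fix such an $S$. We have $|\bar V|\le M$, and $\bar V(t)-\bar V(u)\ge-\beta(t-u)$ a.s.\ for each $u<t$. Thus, for any test density $\psi$, the path $\psi*\bar V$ has slope at least $-\beta$ and is left unchanged by the supremum in \eqref{rule}. For $\psi$ supported in $(0,1)$ it follows that
\[
E|\calV[B](0)-\bar V(0)|\le E|\psi*\bar V(0)-\bar V(0)|+\|\psi\|_\infty\Big(\frac{2M}\beta+1\Big)E|G[B](0)-\bar V(0)|.
\]
The first term is small when $\psi$ is concentrated near zero, since $\bar V$ is continuous in $L^1$. The second is then made small by the choice of $G$, since $\bar V(0)$ is an $L^1$ limit of Lipschitz functions, bounded by $M$, of finitely many past increments. As $k\in L^1$, we can replace $\bar V$ by $\calV[B]$ in \eqref{four} at an extra cost of at most $\eps$.
\qed

The next lemma turns a rule into a policy. The slow part $\rho_S*N$ of the noise is cancelled one dyadic scale at a time, using only a small share of the order rate.

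\begin{lemma}\label{impl}
There is a constant $C_2$, depending only on $F$, $c$ and $n$, with the following property. For $\delta\in(0,\frac14)$, $S$ sufficiently large depending on $\delta$, and any $(\delta,S)$-rule with value $v$,
\[
\limsup_{r\to\infty}J^*(r)/\la\le v+C_2S^{-1/4}.
\]
\end{lemma}

\noi{\bf Proof.}
{\it Step 1: the filters.} For $j\ge0$ let $S_j=2^jS$, $g^j(t)=e^{-t/S_j}$ on $\R_+$, and $P^j=N[g^j]$. Define $w$ by
\[
\calL w(s)=(1+s)\,[\calL\rho(s)-\calL\rho(2s)]/s.
\]
This rational function has poles only at $-1$ and $-\frac12$ and is $O(|s|^{-n})$, so $w\in L^1$. Comparing transforms, $w_{S_j}*P^j=(\rho_{S_j}-\rho_{S_{j+1}})*N$. Since $\|\rho_{S_j}\|_\infty\to0$, we have, at every time,
\begin{equation}\label{tele}
\sum_{j\ge0}w_{S_j}*P^j=\rho_S*N.
\end{equation}
Define $e^j$ by $\calL e^j(s)=s\,q^\tau(s)\,\calL w(S_js)$. This transform is the product of
\[
(1+\calL m(s/\tau))\Big(\frac{s+\tau}{s+1}\Big)^a(1+s)^{a-n+2},\qquad
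\Big(\frac{1+s}{1+S_js}\Big)^{n-2},\qquad s(1+S_js)^{n-2}\calL w(S_js).
\]
By Lemma \ref{ker}(a), the first factor is the transform of a measure of total variation at most $C$. The second is the transform of a probability measure. The third is $S_j^{-1}$ times the transform of a dilation of a fixed $L^1$ function. Thus $\|e^j\|_1\le C/S_j$, with $C$ independent of $j$, $S$ and $r$.

{\it Step 2: the policy.} Let $V$ be given by \eqref{rule} for the path $N$, with $G[N]$ set to zero at negative times. Then $V=0$ on $(-\infty,0]$. With $b_j=S_j^{3/4}$, put
\[
W=V-\rho_S*V,\qquad U_1=W+m_{1/\tau}*W,\qquad U_2=-\sum_{j\ge0}\int_0^\cdot e^j*[P^j]_{b_j}(u)\,du.
\]
Let $U=U_1+U_2$ and $n_0=\lfloor\la^2E\xi_1+\la x\rfloor$, which is positive for large $r$. The policy is
\begin{equation}\label{policy}
O(t)=n_0+\lfloor\la^2(t+U(t))\rfloor,\qquad t\ge0.
\end{equation}
The following bounds hold whatever the path $N$. First, $|U_2'|\le C\sum_jb_j/S_j\le CS^{-1/4}\le\delta$ for large $S$. Second, $W'\ge-\beta-M\|\rho'\|_1/S=-1+2\delta$. Third, $W$ and $W'$ are bounded uniformly in $r$, so by Lemma \ref{ker}(c) both $m_{1/\tau}*W'$ and $f^\tau*W'$ tend to zero uniformly. Hence, for large $r$, $U'$ is bounded and
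\begin{equation}\label{rate}
(\iota+U)'\ge0,\qquad f^\tau*(\iota+U)'\le2.
\end{equation}
So the right side of \eqref{policy} is non-decreasing, and its jump times are separated by a positive constant. Also, $U(t)$ is a function of $D$, $O$ and $\Delta$ on $[0,t)$. Therefore \eqref{policy} determines the order times recursively and defines a policy.

{\it Step 3: the effect of saturation.} Write $\epsilon_j(t)=\la^{-2}n_0\,f^\tau*(g^j)^2(t)$ for the contribution of the initial batch. By \eqref{policy} and \eqref{rate},
\[
\la^{-2}\sum_if^\tau*(g^j)^2(t-t_i)\le\epsilon_j(t)+2\|g^j\|_2^2+2\la^{-2}\le\epsilon_j(t)+3S_j.
\]
The term $2\la^{-2}$ accounts for rounding, as $(g^j)^2$ has total variation $2$. Apply Proposition \ref{quoted}(d) to the sum in \eqref{Ng}, and the formula for the fourth moment of a Poisson integral to the remaining term. This gives $E\,P^j(t)^4\le C(S_j+\epsilon_j(t))^2$, with an absolute constant $C$. For fixed $r$, $\epsilon_j(t)$ is bounded uniformly in $(j,t)$ and tends to zero as $t\to\infty$. Since $|y-[y]_b|\le y^4/b^3$, dominated convergence yields
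\begin{equation}\label{sat}
\limsup_{t\to\infty}\sum_jE\big|P^j(t)-[P^j(t)]_{b_j}\big|\le C\sum_jS_j^2/b_j^3\le CS^{-1/4}.
\end{equation}

{\it Step 4: the cost.} By \eqref{inv},
\[
\la f^\tau*U_2=-\sum_jw_{S_j}*[P^j]_{b_j},\qquad \la f^\tau*U_1=k^\tau*V,\qquad\text{where }\ \calL k^\tau=\Big(\frac s{s+\tau}\Big)^a\calL k.
\]
By Lemma \ref{ker}(a), $k^\tau=k+\tilde m_{1/\tau}*k$ for a fixed $\tilde m\in L^1$. So $k^\tau\to k$ in $L^1$, by \eqref{k} and Lemma \ref{ker}(b). Substitute \eqref{policy} into \eqref{basic}, and use \eqref{tele} and the fact that $(\iota-f^\tau*\iota)(t)\to E\xi_1$ as $t\to\infty$. The result is
\begin{equation}\label{final}
\hat X=x+(N-\rho_S*N)+k^\tau*V+\sum_jw_{S_j}*\big(P^j-[P^j]_{b_j}\big)+\mathrm{err},
\end{equation}
where $\mathrm{err}$ is bounded, and is at most $3/\la$ in absolute value after a deterministic time. By \eqref{sat}, the sum over $j$ changes the average cost by at most $C_2S^{-1/4}$.

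Next, $N-\rho_S*N=N[g]$ for $g(t)=1-\int_0^t\rho_S$, $t\ge0$, which is bounded and in $L^2$. By \eqref{policy}, $O(t)\le2\la^2t$ for large $t$, so \eqref{var} bounds the long-run average of $E\,N[g]^2$ uniformly in $r$. Since $V$ is bounded, we conclude that $J\le C\la$. Thus Lemma \ref{noise} applies. Choose $T(r)$ there so that the average over $[0,T]$ of $E\,c(x+N[g]+k*V)$ is within $1/r$ of its upper limit.

For $\theta+t>\ell$ we have $V(\theta+t)=\calV[N^r](t)$. By Lemma \ref{noise}(a), $E(N^r(t)-N^r(u))^2\le6|t-u|$ for $t,u\le0$. Hence on bounded intervals $N^r$ is approximated, in mean $L^1$ norm and uniformly in $r$, by its piecewise constant interpolation on a fine grid. With \eqref{lip}, the integrability of $k$ and Lemma \ref{noise}(c), this gives
\[
(N[g]+k*V)(\theta)\To(B-\rho_S*B+k*\calV[B])(0).
\]
The left side is bounded in $L^2$, so $E\,c(x+(N[g]+k*V)(\theta))\to v$. The lemma now follows from \eqref{final}.
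\qed

\subsection{Proof of Theorem \ref{th2}}

There are three steps. We first extract a stationary control from any sequence of policies, then show that $\kappa_a$ is positive, and finally combine the last two lemmas.

\medskip
{\it (i) The bound $\liminf J^*(r)/\la\ge\kappa_a$.}
By Lemma \ref{impl} with $G=0$, the lower limit $\underline\kappa$ is finite. Take a sequence $r\to\infty$ and policies with $J/\la\to\underline\kappa$, and fix $\eta>0$.

For a test density $\psi$ define $g^\tau$ by
\[
\calL g^\tau=q^\tau\calL\psi=(1+\calL m(s/\tau))\Big(\frac{s+\tau}{s+1}\Big)^a\cdot(1+s)^a\calL\psi.
\]
The last factor equals $(1+s)^{a-n}(1+s)^n\calL\psi$, so it is the transform of a function in $L^1\cap L^\infty$. By Lemma \ref{ker}(a),(b) and $\int\psi^{(a)}=0$, the functions $g^\tau$ are uniformly bounded and converge to $\psi^{(a)}$ in $L^1$. The same argument applies to $\psi'$. Thus
\begin{equation}\label{gt}
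g^\tau\to\psi^{(a)}\ \text{ in }L^2,\qquad (g^\tau)'\to\psi^{(a+1)}\ \text{ in }L^1.
\end{equation}
By \eqref{inv}, $\la f^\tau*g^\tau=\psi$, and in particular $\la\int g^\tau=1$. Convolving \eqref{basic} with $(g^\tau)'*\chi_\eta$ gives
\begin{equation}\label{ineq}
\begin{split}
(g^\tau)'*\chi_\eta*\hat X(t)-N[g^\tau*\chi_\eta](t)&=\la^{-2}\sum_i\psi*\chi_\eta(t-t_i)-\la\int_0^tg^\tau*\chi_\eta\\
&\ge-\la\int_0^tg^\tau*\chi_\eta.
\end{split}
\end{equation}
For fixed $r$, the last expression tends to $-1$ as $t\to\infty$.

Fix a countable family of test densities that is dense among all test densities in the topology of $C_c^\infty(0,\infty)$. In Lemma \ref{noise}, take $T(r)$ so large that two further conditions hold. First, the average of $E\,c(\hat X)$ over $[0,T]$ is at most $J/\la+1/r$. Second, for each $\psi$ in the family, the last expression in \eqref{ineq}, evaluated at $t=\theta$, tends to $-1$ in probability as $r\to\infty$.

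Let $\tilde X^r=\chi_\eta*\hat X(\theta+\cdot)$. By Lemma \ref{noise}(a), $\tilde X^r(t)$ and its first two derivatives are bounded in mean, uniformly in $r$ and $t\le T$. So these processes are tight in $C(\R)$. Along a subsequence, $\tilde X^r$ and the values of $N^r$ at rational times converge jointly in law, to a continuous process $\tilde X$ and the values of $B$. The laws of $\theta$ and $\theta+t$ differ by $o(1)$ in total variation, so $(\tilde X,B)$ satisfies Definition \ref{def}(i). The path of $\tilde X^r$ and the increments of $N^r$ up to time $t$ are determined by $\theta$ and $\calF_{\theta+t}$. Hence Lemma \ref{noise}(b) and successive conditioning give Definition \ref{def}(ii). Both properties are obtained first for rational $t$, and extend by continuity. By the inequalities of Jensen and Fatou, $E\,c(\tilde X(0))\le\underline\kappa$.

Evaluate \eqref{ineq} at $t=\theta$ and pass to the limit, using \eqref{gt} and Lemma \ref{noise}(a),(c). We get, a.s.,
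\[
\psi^{(a+1)}*\tilde X(0)-B[\psi^{(a)}*\chi_\eta](0)\ge-1.
\]
This holds for $\psi$ in the countable family, and hence for all test densities, since the left side is a continuous function of $\psi$ with values in $L^1(P)$. Integration by parts gives $B[\psi^{(a)}*\chi_\eta]=\psi^{(a+1)}*\chi_\eta*B$. Therefore $X=\tilde X+B-\chi_\eta*B$ is a stationary control, and its cost is at most $\underline\kappa+C\sqrt\eta$. Letting $\eta\to0$ shows that $\kappa_a\le\underline\kappa<\infty$.

\medskip
{\it (ii) Positivity of $\kappa_a$.}
For any stationary control, Definition \ref{def}(iii) with $\psi=\chi_\eta$ gives
\[
B[(\chi_\eta)^{(a)}](0)\le1+(\chi_\eta)^{(a+1)}*X(0).
\]
Taking expectations of positive parts, $C_3\eta^{-a-1/2}\le1+C_4\eta^{-a-1}E|X(0)|$, where $C_3,C_4>0$ depend only on $a$ and $\chi$. Choose $\eta$ so that the left side equals $2$. This gives a positive lower bound on $E|X(0)|$ that does not depend on the control.

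\medskip
{\it (iii) The bound $\limsup J^*(r)/\la\le\kappa_a$.}
By Lemmas \ref{simple} and \ref{impl}, the upper limit is at most $\kappa_a+5\eps+C_2S^{-1/4}$ for every $\eps>0$ and all large $S$. Let $S\to\infty$ and then $\eps\to0$. A diagonal choice among the policies \eqref{policy} attains the limit, and these policies use only $D$, $O$ and $\Delta$.
\qed

\appendix
\section{Appendix}

\subsection{Quoted results}

\begin{proposition}\label{quoted}
\begin{itemize}
\item[(a)] {\rm(Skorokhod map; see \cite[Appendix A.1]{AKL}.)} Let $w$ be cadlag with $w(0)\ge0$. There is a unique pair $(y,l)=\mathit{\Gamma}(w)$ such that $y=w+l\ge0$ and $l$ is a boundary term for $y$. The map $\mathit{\Gamma}$ is Lipschitz in the uniform norm on each interval $[0,t]$.
\item[(b)] {\rm(\cite[Theorem 2.1 and \S3]{BBD}.)} Let $g>0$ and let $W$ be a standard Brownian motion. The system $dY=V\,dt+dW+dL$, $dV=-g\,dt+dL$, with $L$ a boundary term for $Y\ge0$, has a pathwise unique strong solution. The pair $(Y,V)$ has a unique stationary law, with density $2g\pi^{-1/2}e^{-2gy}e^{-(v+g)^2}$ on $\R_+\times\R$.
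\item[(c)] {\rm(Paley and Wiener; see \cite[Ch.\ 2, Theorem 4.1]{GLS}.)} If $m^0\in L^1(\R_+)$ and $1+\calL m^0$ has no zeros in $\{\mathrm{Re}\,s\ge0\}$, then $(1+\calL m^0)^{-1}=1+\calL m$ for some $m\in L^1(\R_+)$.
\item[(d)] {\rm(A case of \cite[Theorem 21.1]{Burk}.)} Let $(d_i)$ be martingale differences with $|d_i|\le1$, whose conditional variances sum to at most a constant $v$. Then $E(\sum_id_i)^4\le C(v^2+1)$, with an absolute constant $C$.
\end{itemize}
\end{proposition}

\subsection{Convolution kernels}

\begin{lemma}\label{ker}
Let $b>0$ and $m\in L^1(\R_+)$.
\begin{itemize}
\item[(a)] For $u\in[0,1]$, $\big(\frac{s+u}{s+1}\big)^b-1$ is the transform of a function in $L^1(\R_+)$ that depends continuously on $u$ in the $L^1$ norm.
\item[(b)] If $g\in L^1(\R_+)$ and $\int g=0$, then $\|m_{1/\tau}*g\|_1\to0$ as $\tau\to0$.
\item[(c)] As $\tau\to0$, $\|m_{1/\tau}*w'\|_\infty\to0$, uniformly over Lipschitz functions $w$ on $\R$ with $\|w\|_\infty+\|w'\|_\infty\le1$.
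\end{itemize}
\end{lemma}

\noi{\bf Proof.}
(a) The function equals $\sum_{j\ge1}\binom bj(u-1)^j(1+s)^{-j}$. Each $(1+s)^{-j}$ is the transform of a probability density, and $\sum_j|\binom bj|<\infty$.

(b) Since $\int g=0$, the norm is at most $\int|g(u)|\,\|m(\cdot-\tau u)-m\|_1\,du$. This tends to zero by dominated convergence.

(c) For $\tilde m\in C^1_c(0,\infty)$, integration by parts bounds the norm by $\|m-\tilde m\|_1+\tau\|\tilde m'\|_1$. Such functions $\tilde m$ are dense in $L^1(\R_+)$.
\qed

\end{document}
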